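\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cone}{\mathscr C}
\newcommand{\bv}{\mathbf v}
\newcommand{\dd}{\mathtt d}
\newcommand{\orho}{\overline\rho}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{LocTheorem}{Localization Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
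\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Stable representations of gauge groups:\\
Localization at positive temperature and at fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cK\to M$ be a bundle of $1$-connected semisimple Lie groups, acted on by a group $P$ of space--time symmetries. Janssens and Neeb proved that a projective positive energy representation of the compactly supported gauge group comes from a $1$-dimensional submanifold of $M$, provided that the timelike generators have no common fixed point. We extend their theorem in two directions.

First, we replace positivity of the energy by a weaker condition, called stability, which also holds for KMS representations. Second, we allow a fixed point set $\Sigma$. Outside $\Sigma$, a stable representation is supported on a $1$-dimensional submanifold $S$ with integral central charges, and these charges satisfy a summability condition near $\Sigma$. If $\Sigma$ is nondegenerate, the derived representation depends only on the restriction to $S$ and on the $2$-jets along $\Sigma$. Examples show that the summability condition and the order $2$ are sharp.
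\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns projective unitary representations of gauge groups that are subject to an energy condition.

The starting point is the Localization Theorem of Janssens and Neeb \cite[Thms.~7.1, 7.19]{JN21}. Let $\cK\to M$ be a bundle of $1$-connected semisimple Lie groups, let $P$ be a Lie group acting on it, and let $\cone\subseteq\fp$ be a cone of timelike generators. Their theorem has two hypotheses on a smooth projective unitary representation of $\Gamma_c(M,\cK)_0\rtimes P$: the Hamiltonian $H_p$ of every $p\in\cone$ is bounded below, and $\cone$ has no fixed point in $M$. The conclusion is that the gauge group acts through its restriction to a $1$-dimensional submanifold.

Each hypothesis excludes natural examples. In thermal equilibrium the spectrum of the Hamiltonian is symmetric about zero, and every flow on the $2$-sphere has a fixed point. Our aim is a localization theorem that covers both situations.

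\subsection{Outline of the results}

Write $H_p^-$ for the negative part of $H_p$. We call a representation \emph{stable} if, for a dense set of smooth vectors $\psi$ and all $p\in\cone$, the expectation of $H_p^-$ is bounded on the orbit of $\psi$ under the gauge group. For positive energy representations we can take $H_p^-=0$. For a KMS vector at inverse temperature $\beta$, the bound is $1/\beta$.

Let $\bv_p$ be the vector field on $M$ generated by $p$, and let $\Sigma$ be the common zero set of the $\bv_p$ for $p\in\cone$. We call $\Sigma$ \emph{nondegenerate} if it is a submanifold with
\[
T_x\Sigma=\bigcap_{p\in\cone}\ker(d\bv_p)_x\qquad\text{for all }x\in\Sigma.
\]
This is automatic if $P$ preserves a Riemannian or Lorentzian metric, because normal coordinates at $x$ then linearize all the $\bv_p$.

\begin{LocTheorem}[see Theorem~\ref{thm:main}]
For every stable representation $\orho$, the set $S=\supp(\orho)\setminus\Sigma$ is a closed, embedded, $1$-dimensional submanifold of $M\setminus\Sigma$. If $\Sigma$ is nondegenerate, then $\dd\orho(\xi)$ depends only on $\xi|_S$ and on the $2$-jet of $\xi$ along $\Sigma$. If $\Sigma$ is also discrete, the same is true at the group level. In particular, if $\Sigma=\emptyset$, then the gauge group acts through $\Gamma_c(S,\cK)$.
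\end{LocTheorem}

The theorem of Janssens and Neeb is the case where $\Sigma=\emptyset$ and every $H_p$ is bounded below. The full statement also treats arbitrary degenerate fixed point sets, and it limits the way in which $S$ can accumulate at $\Sigma$. For simple fibers, the components $S_j$ of $S$ carry central charges $c_j\in\N$ such that
\begin{equation}\label{eq:sum}
\sum_j c_j\int_{S_j\cap A}|\bv_p|\,ds<\infty
\qquad\text{for all compact }A\subseteq M\text{ and all }p\in\cone .
\end{equation}
Here $|\cdot|$ and the arc length $ds$ come from any Riemannian metric. For the rotation of $\bS^2$ we prove the converse: circles of latitude with radii $r_j$ and charges $c_j$ arise from a representation of $C^\infty(\bS^2,K)$ exactly when $\sum_jc_jr_j^2<\infty$.

\subsection{Structure of the present paper}

In \S\ref{sec:stable} we introduce stable representations and derive two energy estimates. The proof of the theorem then has four steps.

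\paragraph{Step 1.} The cocycle of the representation is given by a closed current $\lambda$. In \S\ref{sec:cocycle} we show that $h\mapsto\lambda(h\,\bv_p(f)\,df)$ is a positive measure for every function $f$, \emph{also at the fixed points}. This gives the finiteness needed for \eqref{eq:sum}. In a flow box, it shows that $\lambda$ comes from a transverse measure $\mu_0$.

\paragraph{Step 2.} In \S\ref{sec:cont} we show that certain gauge transformations act almost trivially if their support has small $\mu_0$-measure. They are commutators with a short time translation, which stability allows us to control.

\paragraph{Step 3.} For a compact set $E$ transverse to the flow, we construct in \S\ref{sec:int} a sequence of such transformations whose commutators with one fixed unitary tend to the scalar $\exp(4\pi^2i\mu_0(E))$. Hence $2\pi\mu_0(E)$ is an integer, and $\mu_0$ is discrete.

\paragraph{Step 4.} In \S\ref{sec:loc} we use Step~1 and a cutoff argument near $\Sigma$ to obtain the kernel statements.

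\medskip
The examples that establish sharpness are in \S\ref{sec:examples}.

\subsection{Connection to the existing literature}

\paragraph{Localization without fixed points.}
The plan of passing from the cocycle to a measure, and then proving that this measure is integral, is that of \cite{JN21}. From there we also take the Cauchy--Schwarz estimate, which adapts one of Neeb and Zellner \cite{NZ13}, and the use of oscillating test functions. In \cite{JN21}, integrality is obtained by extending the representation to a Banach--Lie algebra of measurable sections, using operator inequalities and analytic vectors that rely on $H_p\geq0$. Steps~2 and~3 replace that part of the proof, and use only smooth gauge transformations. The commutator formula for torus-valued loops in Step~3 is classical \cite{PS86}.

\paragraph{KMS representations.}
Niestijl \cite{Ni23} introduced \emph{generalized positive energy} representations, for which the expectation of $H_p$ itself is bounded below on orbits. He extended the Cauchy--Schwarz estimate to them, and showed that they include KMS representations. Janssens and Niestijl \cite{JNi24} applied this to diffeomorphism groups, and noted that the condition passes to convex combinations of conjugates of the generator. Stability implies generalized positive energy. It is a first moment version of the $\beta$-boundedness of Guido and Longo \cite{GL01}. We know of no earlier localization theorem for KMS representations of gauge groups.

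\paragraph{Fixed points.}
The problem of extending representations across fixed points is posed in \cite[Rem.~7.8, \S9.3]{JN21}. Niestijl \cite{Ni23} treats representations supported at a single fixed point, with compact simple fiber. He shows that those of positive energy factor through the $2$-jets, provided that the linearized vector field has no eigenvalue in common with the generator on the fiber. We obtain the same order without this non-resonance condition, assuming only that the linearization is invertible, and we allow $S$ to accumulate at the fixed points. His finer spectral restrictions on jets are not contained in our theorem.

\section{Stable representations}\label{sec:stable}

In this section we fix the setting, define stability, and prove the estimates on which the rest of the paper is based.

\subsection{Gauge groups and central extensions}

Let $M$ be a second countable manifold. Let $\cK\to M$ be a bundle of $1$-connected semisimple Lie groups, with Lie algebra bundle $\fK$. We put $\g=\Gamma_c(M,\fK)$, and write $G$ for the simply connected cover of $\Gamma_c(M,\cK)_0$. Since representations of $\Gamma_c(M,\cK)_0$ pull back to $G$, our results apply to them as well.

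Let $P$ be a Lie group with an exponential function, acting smoothly on $\cK$ by automorphisms. Each $p\in\fp$ defines a derivation $D_p$ of $\g$ and a vector field $\bv_p$ on $M$, with $D_p(f\xi)=\bv_p(f)\xi+fD_p\xi$. We fix a subset $\cone\subseteq\fp$, and set
\[
M_p=\{x\in M:\bv_p(x)\neq0\},\qquad \Sigma=M\setminus\bigcup_{p\in\cone}M_p .
\]
Every point of $M_p$ lies in a \emph{flow box} for $p$. This is a chart $U\simeq I\times U_0$, with $I$ an interval, together with a trivialization of $\cK|_U$ in which $D_p=\partial_t$ \cite[Lemma~5.2]{JN21}.

Let $(\orho,\cH)$ be a smooth projective unitary representation of $G\rtimes P$. By \cite[Thm.~4.3, Cor.~4.5]{JN19}, it lifts to a smooth unitary representation $\rho$ of a central Lie group extension $\widehat G$ of $G\rtimes P$ by $\T$. Let $\cH^\infty$ be the space of smooth vectors, and let $G^\sharp\subseteq\widehat G$ be the preimage of $G$. Its Lie algebra is $\g^\sharp=\R C\oplus_\omega\g$ for a continuous cocycle $\omega$, and $\dd\rho(C)=i\one$. We write $W(\xi)=\rho(\exp\xi)$ for $\xi\in\g\subseteq\g^\sharp$, and $\langle A\rangle_\psi=\langle\psi,A\psi\rangle$.

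The kernel $\ker\dd\orho$ consists of those $\xi\in\g$ for which $\dd\rho(\xi)$ is a scalar. The \emph{support} $\supp(\orho)$ is the complement of the largest open set $U$ with $\Gamma_c(U,\fK)\subseteq\ker\dd\orho$. It is closed and $P$-invariant.

\subsection{The stability condition}

For $p\in\cone$, choose a lift $\hat p$ to the Lie algebra of $\widehat G$. Let $H_p$ be the selfadjoint operator with $\rho(\exp\tau\hat p)=e^{-i\tau H_p}$, so that $H_p=i\dd\rho(\hat p)$ on $\cH^\infty$. Put $H_p^-=\max(-H_p,0)$.

\begin{Definition}[Stable representations]
For $\psi\in\cH^\infty$, let
\[
N_p(\psi)=\sup_{g\in G^\sharp}\langle H_p^-\rangle_{\rho(g)\psi}.
\]
Let $\cD$ be the set of $\psi\in\cH^\infty$ with $N_p(\psi)<\infty$ for all $p\in\cone$. We call $\orho$ \emph{stable} with respect to $\cone$ if $\cD$ is dense in $\cH$.
\end{Definition}

Since $N_p^{1/2}$ is a $G^\sharp$-invariant seminorm, $\cD$ is a $G^\sharp$-invariant subspace. It does not change if we choose other lifts $\hat p$, or rescale the elements of $\cone$ by positive numbers.

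\begin{Example}[Positive energy]
If every $H_p$ is bounded below, then $\cD=\cH^\infty$, and $\orho$ is stable.
\end{Example}

\begin{Example}[KMS representations]\label{ex:kms}
Let $P=\R$ and $\cone=\{1\}$. We call $\orho$ a \emph{KMS representation} if there is a $G^\sharp$-cyclic unit vector $\Omega\in\cH^\infty$ with $H\Omega=0$, whose state on $\rho(G^\sharp)''$ is $\beta$-KMS for $A\mapsto e^{itH}Ae^{-itH}$, where $0<\beta<\infty$. Then $\Omega$ is separating, with modular operator $e^{-\beta H}$ \cite[\S5.3.1]{BR97}. It follows that
\[
\|e^{-\beta H/2}\rho(g)\Omega\|=\|\rho(g)^*\Omega\|=1\qquad\text{for }g\in G^\sharp .
\]
As $H^-\leq\beta^{-1}e^{-\beta H}$, we find $N(\Omega)\leq1/\beta$. Since $\Omega$ is cyclic, $\orho$ is stable.
\end{Example}

\begin{Remark}
KMS representations cannot in general be turned into positive energy representations by another choice of Hamiltonian. The vacuum representation of the loop group of $\SU(n)$, restricted to loops supported in a half line, is KMS for the dilations and generates a type~III factor \cite{Wa98}. If the dilations had a semibounded generator, they would be inner by the Borchers--Arveson Theorem \cite[Thm.~3.7]{JN21}. This is impossible for the modular group of a type~III factor.
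\end{Remark}

From now on, $\orho$ is assumed to be stable with respect to $\cone$.

\subsection{Energy estimates}

It is convenient to have a name for sequences whose images tend weakly to zero modulo scalars.

\begin{Definition}
A sequence $(\xi_n)$ in $\g$ is \emph{negligible} if there exist $t_n\in\R$ such that $\langle\dd\rho(\xi_n+t_nC)\rangle_\psi\to0$ for all $\psi\in\cD$.
\end{Definition}

\begin{Lemma}\label{lem:negl}
The negligible sequences form an $\Ad(G)$-invariant vector space that contains all sequences in $\ker\dd\orho$. If the constant sequence $(\xi)$ is negligible, then $\xi\in\ker\dd\orho$.
\end{Lemma}

\begin{proof}
The first statement holds because $\cD$ is $G^\sharp$-invariant. For a constant negligible sequence, the numbers $t_n$ converge to some $t$, and $\langle\dd\rho(\xi+tC)\rangle_\psi=0$ on $\cD$. By polarization and density, $\dd\rho(\xi+tC)$ vanishes on $\cD$. Being skew-symmetric, it vanishes on $\cH^\infty$.
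\end{proof}

Part (a) of the next lemma is the Cauchy--Schwarz estimate of \cite[Lemma~3.10]{JN21} and \cite[Prop.~4.4]{Ni23}. Part (b) is where we need the negative part of $H_p$, rather than $H_p$ itself.

\begin{Lemma}[Energy estimates]\label{lem:energy}
Let $p\in\cone$, let $y$ be a convex combination of elements of $\Ad(G^\sharp)\hat p$, and let $D_y$ be the derivation of $\g$ induced by $y$. For $\zeta\in\g$ with $[\zeta,D_y\zeta]=0$, put $q(\zeta)=\omega(\zeta,D_y\zeta)$.
\begin{itemize}
\item[\rm(a)] We have $q(\zeta)\geq0$. If $\zeta_n$ are such elements with $q(\zeta_n)\to0$, then $(D_y\zeta_n)$ is negligible.
\item[\rm(b)] If $y=\hat p$, then every unit vector $\psi\in\cD$ satisfies
\[
\langle|H_p|\rangle_{W(\zeta)\psi}\leq2\langle H_p\rangle_\psi+3N_p(\psi)+q(\zeta).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
For a unit vector $\psi\in\cD$, let $e(s)=\langle i\dd\rho(y)\rangle_{W(s\zeta)\psi}$. This is a convex combination of expectations of $H_p$ on the orbit of $\psi$, so $e(s)\geq-N_p(\psi)$. Since $[\zeta,[y,\zeta]]=q(\zeta)C$ is central, we have
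\[
\Ad(\exp(-s\zeta))y=y+s[y,\zeta]-\tfrac12s^2q(\zeta)C,
\]
and therefore
\[
e(s)=e(0)+s\langle i\dd\rho([y,\zeta])\rangle_\psi+\tfrac12s^2q(\zeta).
\]
The lower bound on this polynomial gives $q(\zeta)\geq0$ and
\[
\langle i\dd\rho([y,\zeta])\rangle_\psi^2\leq2q(\zeta)\big(e(0)+N_p(\psi)\big).
\]
As $[y,\zeta]\in\g^\sharp$ lifts $D_y\zeta$, this proves (a). For (b), note that
\[
e(1)=2e(0)+q(\zeta)-e(-1)\leq2e(0)+q(\zeta)+N_p(\psi),
\]
and use $|H_p|=H_p+2H_p^-$.
\end{proof}

\section{Cocycles for stable representations}\label{sec:cocycle}

We now determine the restrictions that Lemma~\ref{lem:energy}(a) places on $\omega$. The local results of \S\ref{sec:pos} hold at every point of $M$, whether or not it is fixed.

The simple ideals of the fibers of $\fK$ form a finite cover $\widehat M\to M$. The simple factors of the fibers of $\cK$ form a bundle $\widehat\cK\to\widehat M$, and $\Gamma_c(M,\cK)\simeq\Gamma_c(\widehat M,\widehat\cK)$ compatibly with the action of $P$ (cf.\ \cite[Thm.~4.9, Rem.~4.10]{JN21}). \emph{In this section and the next, we therefore assume that the fibers are simple.}

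For a simple Lie algebra $\fk$, let $\kappa$ be the universal invariant symmetric bilinear form. It is a multiple of the real Killing form if $\fk$ has no complex structure, and of the complex Killing form otherwise. For compact $\fk$, we normalize it by $\kappa(i\alpha^\vee,i\alpha^\vee)=2$ for long roots $\alpha$. The target spaces of $\kappa$ form a flat bundle $\mathbb V\to M$.

By \cite[Prop.~1.1]{JW13} (see also \cite[Thm.~4.16]{JN21}), we can choose the splitting of $\g^\sharp$ so that
\[
\omega(\xi,\eta)=\lambda\big(\kappa(d_\nabla\xi,\eta)\big),
\]
where $\nabla$ is a Lie connection and $\lambda\in\Omega^1_c(M,\mathbb V)'$ vanishes on exact forms. If $[\xi,\eta]=0$, then the invariance of $\kappa$ shows that in any local trivialization
\begin{equation}\label{eq:comm}
\omega(\xi,\eta)=\lambda\big(\kappa(d\xi,\eta)\big).
\end{equation}

\subsection{Local positivity}\label{sec:pos}

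Let $U$ be a chart with coordinates $x_i$ and a trivialization $\fK|_U\simeq U\times\fk$. Let $U'$ be a relatively compact open subset of $U$. For $X\in\fk$, $p\in\cone$ and $f\in C_c^\infty(U')$, define
\[
\lambda_X(\alpha)=\lambda\big(\kappa(X,X)\alpha\big),\qquad
Q_p(f)=\lambda_X\big(\bv_p(f)\,df\big).
\]
We call $X$ \emph{periodic} if $X\neq0$ and $e^{2\pi\ad X}=\one$. Periodic elements exist, because a maximal compact subgroup of the adjoint group contains a circle.

\begin{Proposition}\label{prop:pos}
Suppose that $X$ is periodic, or that $U$ is a flow box for $p$ and $X\in\fk$ is arbitrary.
\begin{itemize}
\item[\rm(a)] We have $Q_p\geq0$. If $Q_p(f_n)\to0$, then $(\bv_p(f_n)X)$ is negligible.
\item[\rm(b)] For every $f\in C^\infty(U)$, the distribution $T_f(h)=\lambda_X(h\,\bv_p(f)\,df)$ is a positive Radon measure on $U'$.
\item[\rm(c)] For every compact $A\subseteq U'$, there is a constant $L$ such that $Q_p(f)\leq L\|df\|_\infty^2$ whenever $\supp f\subseteq A$.
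\end{itemize}
\end{Proposition}

\begin{proof}
(a) By \eqref{eq:comm} and Lemma~\ref{lem:energy}(a), it suffices to find a convex combination $y$ of elements of $\Ad(G^\sharp)\hat p$ with $D_y(fX)=\bv_p(f)X$ for all $f\in C_c^\infty(U')$. In a flow box we can take $y=\hat p$.

Now let $X$ be periodic. On $U$ we have $D_p=\bv_p+\ad\sigma$ for some $\sigma\in C^\infty(U,\fk)$. The operator $\ad X$ is semisimple, with eigenvalues in $i\Z$. Let $m$ be an integer larger than their absolute values, and let $\chi\in C_c^\infty(U)$ be $1$ on $U'$. Put
\[
y=\frac1m\sum_{j=1}^m\Ad\Big(\exp\big(\tfrac{2\pi j}m\chi X\big)\Big)\hat p .
\]
On $U'$ we have $D_y=\bv_p+\ad\sigma_0$, where $\sigma_0=\frac1m\sum_je^{(2\pi j/m)\ad X}\sigma$ is the projection of $\sigma$ onto $\ker\ad X$. Thus $[\sigma_0,X]=0$, as required.

(b) For $h\in C_c^\infty(U')$ and $k\in\R$, the product rule gives
\[
0\leq Q_p(h\cos kf)+Q_p(h\sin kf)=Q_p(h)+k^2T_f(h^2).
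\]
Letting $k\to\infty$, we obtain $T_f(h^2)\geq0$. If $h\geq0$, and $\chi\in C_c^\infty(U')$ is $1$ on $\supp h$, then $h+\varepsilon\chi^2=(\chi\sqrt{h+\varepsilon})^2$ is the square of a test function for every $\varepsilon>0$. Hence $T_f(h)\geq0$, and a positive distribution is a Radon measure.

(c) By (b), the distributions $a^{ij}=\frac12(T_{x_i+x_j}-T_{x_i}-T_{x_j})$ are signed Radon measures. Explicitly,
\[
a^{ij}(h)=\tfrac12\lambda_X\big(h\,\bv_p(x_i)\,dx_j+h\,\bv_p(x_j)\,dx_i\big).
\]
It follows that $Q_p(f)=\sum_{i,j}\int\partial_if\,\partial_jf\,da^{ij}$, which implies (c).
\end{proof}

\subsection{Reduction of currents to measures}

For positive energy representations, the first two assertions below are \cite[Thm.~5.7]{JN21}.

\begin{Proposition}\label{prop:measure}
Let $p\in\cone$. There is a positive Radon measure $\mu_p$ on $M_p$, vanishing where the fibers are noncompact, such that $\lambda(\alpha)=\int\alpha(\bv_p)\,d\mu_p$ for all $\alpha$ supported in $M_p$. In a flow box, $\mu_p=dt\otimes\mu_0$ for a Radon measure $\mu_0$ on $U_0$. Moreover,
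\begin{equation}\label{eq:finite}
\int_{A\cap M_p}|\bv_p|^2\,d\mu_p<\infty\qquad\text{for every compact }A\subseteq M.
\end{equation}
\end{Proposition}

\begin{proof}
Consider a flow box with coordinates $t,x_1,x_2,\dots$, and let $X\in\fk$. For a test function $h\geq0$ and $s\in\R$, Proposition~\ref{prop:pos}(b) gives
\[
0\leq T_{st+x_j}(h)=s^2\lambda_X(h\,dt)+s\lambda_X(h\,dx_j).
\]
Hence $\lambda_X(h\,dx_j)=0$. It follows that $\lambda_X(\alpha)=\int\alpha(\partial_t)\,d\mu_X$ for the positive measure $\mu_X=T_t$. As $\lambda$ vanishes on exact forms, $\int\partial_th\,d\mu_X=0$ for all $h$, so $\mu_X$ is the product of $dt$ with a measure on $U_0$.

If $\fk$ is noncompact, then every $X$ admits an $X'$ with $\kappa(X',X')=-\kappa(X,X)$. Then $\mu_{X'}=-\mu_X$, so both vanish, and $\lambda$ is zero on the flow box. If $\fk$ is compact, put $\mu_p=\mu_X/\kappa(X,X)$ for any $X\neq0$. These local measures are determined by $\lambda$ and $\bv_p$, so they agree on overlaps.

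Finally, let $U'\subseteq U$ be as in \S\ref{sec:pos}, around an arbitrary point of $M$ with compact fiber, and let $X$ be periodic. Then $\sum_iT_{x_i}$ is a Radon measure on all of $U'$. Its restriction to $U'\cap M_p$ is $\kappa(X,X)\sum_i\bv_p(x_i)^2\,\mu_p$, which proves \eqref{eq:finite}.
\end{proof}

\section{Integrality of the transverse measure}\label{sec:integrality}

In this section we prove that $2\pi\mu_0$ takes integral values. We fix $p\in\cone$ and a flow box $I\times U_0$ with compact simple fiber $K$, and write $H=H_p$. Rescaling $p$ does not affect $\mu_0$, so we may assume that $I=(-11,11)$. By \eqref{eq:comm} and Proposition~\ref{prop:measure}, commuting elements $\xi,\eta\in C_c^\infty(I\times U_0,\fk)$ satisfy
\begin{equation}\label{eq:box}
\omega(\xi,\eta)=\int\kappa(\partial_t\xi,\eta)\,dt\,d\mu_0 .
\end{equation}

Choose $\phi\in C_c^\infty(I)$ with support in $[-3,3]$ and $\phi=1$ on $[-2,2]$. Its translate $\tilde\phi(t)=\phi(t+7)$ is supported in $[-10,-4]$. For $Z\in C_c^\infty(U_0,\fk)$, we write $\phi Z$ for the section $(t,x)\mapsto\phi(t)Z(x)$, and we put $\|Z\|^2=\int\kappa(Z,Z)\,d\mu_0$.

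\subsection{A continuity property}\label{sec:cont}

The next lemma requires no control of the derivatives of $Z_n$ transverse to the flow.

\begin{Lemma}\label{lem:cont}
If $\|Z_n\|\to0$, then the operators $\orho\big(\exp((\tilde\phi-\phi)Z_n)\big)$ have unitary representatives that converge strongly to $\one$.
\end{Lemma}

\begin{proof}
Choose integers $m_n\to\infty$ such that $m_n\|Z_n\|$ is bounded. Set $\tau_n=7/m_n$ and
\[
\zeta_n(t,x)=\sum_{j=0}^{m_n-1}\phi(t+j\tau_n)\,Z_n(x).
\]
The sum telescopes under translation:
\[
\zeta_n(t+\tau_n,x)-\zeta_n(t,x)=\big(\tilde\phi(t)-\phi(t)\big)Z_n(x).
\]
Since $\zeta_n$ commutes with its translate, the unitary
\[
R_n=W(\zeta_n)^{-1}e^{-i\tau_nH}\,W(\zeta_n)\,e^{i\tau_nH}
\]
represents $\orho\big(\exp((\tilde\phi-\phi)Z_n)\big)$.

We have $[\zeta_n,\partial_t\zeta_n]=0$, and by \eqref{eq:box} the numbers
\[
\omega(\zeta_n,\partial_t\zeta_n)\leq m_n^2\,\|\phi'\|_{L^2}^2\,\|Z_n\|^2
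\]
are bounded. For a unit vector $\psi\in\cD$, Lemma~\ref{lem:energy}(b) thus gives a constant $L$ with $\langle|H|\rangle_{W(\zeta_n)\psi}\leq L$ for all $n$. Using $|e^{is}-1|^2\leq2|s|$, we find
\begin{align*}
\|R_n\psi-\psi\|
&\leq\|(e^{i\tau_nH}-\one)\psi\|+\|(e^{-i\tau_nH}-\one)W(\zeta_n)\psi\|\\
&\leq\|(e^{i\tau_nH}-\one)\psi\|+\sqrt{2\tau_nL}\;\longrightarrow\;0 .
\end{align*}
As $\cD$ is dense, $R_n\to\one$ strongly.
\end{proof}

\subsection{The commutator argument}\label{sec:int}

\begin{Theorem}[Integrality]\label{thm:int}
For every compact $E\subseteq U_0$, we have $2\pi\mu_0(E)\in\N_0$. Consequently, $2\pi\mu_0$ is a locally finite sum of Dirac measures.
\end{Theorem}

\begin{proof}
We work in the subalgebra $\su(2)\subseteq\fk$ of a long root, with the corresponding homomorphism $\SU(2)\to K$. Let
\[
X=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
Y=\frac\pi2\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
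\]
Then $\kappa(X,X)=2$, the element $e^{\pi X}$ is central in $\SU(2)$, and $\Ad(e^Y)X=-X$.

\emph{A character.}
Let $B$ be a relatively compact open neighborhood of $E$ in $U_0$, and let $f_0\in C_c^\infty(U_0)$ be $1$ on $B$. Let $\vartheta\in C_c^\infty(I)$ be $1$ on $[1,4]$, with support in $[-1,5]$. Put
\[
\eta=\pi\,\vartheta(t)f_0(x)\,X .
\]
The elements $g\in G$ for which $\orho(g)$ commutes with $\orho(\exp\eta)$ form a subgroup. On this subgroup, we define a character $z$ with values in $\T$ by
\[
W(\eta)\,R\,W(\eta)^{-1}=z(g)R,
\]
where $R$ is any unitary representative of $\orho(g)$.

Let $O=\big((-11,-1)\cup(1,4)\big)\times B$ and $\fh=C_c^\infty(O,\su(2))$. On $O$, the section $\eta$ takes only the values $0$ and $\pi X$, so $\Ad(\exp\eta)$ fixes $\fh\subseteq\g$ pointwise. It therefore fixes all brackets of elements in the preimage of $\fh$ in $\g^\sharp$. Since $\fh$ is perfect, it fixes this entire preimage.

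Let $G_\fh\subseteq G$ be the subgroup of endpoints of smooth paths that start at $\one$ and have logarithmic derivative in $\fh$. Lift such a path to $G^\sharp$. Conjugation by $\exp\eta$ changes neither its initial point nor its logarithmic derivative, and hence fixes it. We conclude that
\begin{equation}\label{eq:z1}
z(g)=1\qquad\text{for all }g\in G_\fh .
\end{equation}

Next, let $f\in C_c^\infty(B,[0,1])$ and $\xi=2\pi\,\phi(t)f(x)X$. Then $[\eta,\xi]=0$ in $\g$, and $\int\vartheta'\phi\,dt=1$. By \eqref{eq:box},
\begin{equation}\label{eq:z2}
z(\exp\xi)=e^{i\omega(\eta,\xi)}=\exp\Big(4\pi^2i\int f\,d\mu_0\Big).
\end{equation}

\emph{Shrinking the support.}
We now modify $\exp\xi$ by elements of $G_\fh$, so that it becomes trivial wherever $f$ is $0$ or $1$. For $r\in[0,1]$, put $Y_r(x)=\Ad(e^{\pi rf(x)X})Y$ and
\[
b_r=\exp(\phi f_0Y_r)\exp(-\phi f_0Y)\in G .
\]
Then $b_0=\one$. As a section, $b_r$ is trivial where $f(x)=0$ and where $|t|\geq3$. Where $f(x)\neq0$ and $|t|\leq2$, its value is
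\[
e^{\pi rfX}\,e^{Y}e^{-\pi rfX}e^{-Y}=e^{2\pi rfX},
\]
which is also the value of $\exp(r\xi)$. The path $r\mapsto\exp(r\xi)b_r^{-1}$ thus consists of $\SU(2)$-valued sections supported in the compact subset $\{2\leq|t|\leq3\}\times\supp f$ of $O$. Hence
\begin{equation}\label{eq:b}
\exp(\xi)\,b_1^{-1}\in G_\fh .
\end{equation}

Let $\chi\in C_c^\infty(B,[0,1])$ be $1$ on $\{0<f<1\}$. Outside this set we have $Y_1=Y$, because $e^{\pi X}$ is central in $\SU(2)$. The two paths
\[
s\mapsto\exp(s\phi f_0Y_1)\exp(-s\phi f_0Y),\qquad
s\mapsto\exp(s\phi\chi Y_1)\exp(-s\phi\chi Y)
\]
therefore agree as sections. By uniqueness of path lifting they agree in $G$, and so $b_1=\exp(\phi\chi Y_1)\exp(-\phi\chi Y)$. Define
\begin{equation}\label{eq:g}
g=\exp\big((\phi-\tilde\phi)\chi Y_1\big)\,\exp\big((\tilde\phi-\phi)\chi Y\big).
\end{equation}
Since $\phi$ and $\tilde\phi$ have disjoint supports,
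\[
g=b_1\exp(-\tilde\phi\chi Y_1)\exp(\tilde\phi\chi Y)\in b_1G_\fh .
\]
Combining this with \eqref{eq:z1}, \eqref{eq:z2} and \eqref{eq:b}, we see that $z(g)$ is defined, and that
\begin{equation}\label{eq:z3}
z(g)=\exp\Big(4\pi^2i\int f\,d\mu_0\Big).
\end{equation}

\emph{Passing to the limit.}
Let $B_n\subseteq B$, $n\geq1$, be open sets that decrease to $E$. Choose $f_n\in C_c^\infty(B_n,[0,1])$ equal to $1$ near $E$. The closure of $\{0<f_n<1\}$ is a compact subset of $B_n\setminus E$, so we can choose the corresponding $\chi_n$ with support in $B_n\setminus E$. Then
\[
\int f_n\,d\mu_0\to\mu_0(E)\qquad\text{and}\qquad\int\chi_n^2\,d\mu_0\to0 .
\]
Let $g_n$ be the element \eqref{eq:g} for $f_n$ and $\chi_n$. As $\kappa(Y_1,Y_1)=\kappa(Y,Y)$, Lemma~\ref{lem:cont} applies to both of its factors. Hence $\orho(g_n)$ has representatives $R_n$ that converge strongly to $\one$.

The unitary $W(\eta)$ does not depend on $n$, so $z(g_n)R_n=W(\eta)R_nW(\eta)^{-1}$ converges strongly to $\one$ as well. Thus $z(g_n)\to1$, and \eqref{eq:z3} gives $\exp(4\pi^2i\mu_0(E))=1$. This is the first assertion.

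For $x\in U_0$, the measures of the closed balls around $x$ decrease to $\mu_0(\{x\})$ as the radius tends to zero. Since they lie in $\frac1{2\pi}\N_0$, they are eventually constant. So $x$ has a punctured neighborhood of measure zero, which proves the second assertion.
\end{proof}

\section{The Localization Theorem}\label{sec:loc}

We now return to bundles with semisimple fibers, and prove the main result.

\subsection{Statement and discussion of the theorem}

Let $\cJ\subseteq C^\infty(M)$ be the ideal generated by the products
\[
f\cdot\bv_p(h),\qquad\text{where }p\in\cone,\quad f,h\in C^\infty(M),\quad f|_\Sigma=0,\quad df|_\Sigma=0 .
\]
Here $df|_\Sigma=0$ means that $df_x=0$ on $T_xM$ for all $x\in\Sigma$. If we restrict an element of $G$ or take its jet, we mean that of its image in $\Gamma_c(M,\cK)$.

\begin{Theorem}[Localization Theorem]\label{thm:main}
Let $\cK\to M$ be a bundle of $1$-connected semisimple Lie groups, and let $\orho$ be a smooth projective unitary representation of $G\rtimes P$ that is stable with respect to $\cone$. Put $S=\supp(\orho)\setminus\Sigma$.
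\begin{itemize}
\item[\rm(a)] The set $S$ is a closed, embedded, $1$-dimensional submanifold of $M\setminus\Sigma$, possibly empty. It is $P$-invariant if $\Sigma$ is.
\item[\rm(b)] Suppose that the fibers are simple. Then they are compact over $S$. The components $S_j$ of $S$ carry orientations and charges $c_j\in\N$ such that
\[
\omega(\xi,\eta)=\sum_j\frac{c_j}{2\pi}\int_{S_j}\kappa(d_\nabla\xi,\eta)
\qquad\text{for }\xi,\eta\in\Gamma_c(M\setminus\Sigma,\fK),
\]
up to a coboundary. The charges satisfy \eqref{eq:sum}.
\item[\rm(c)] Every $\xi\in\cJ\g$ with $\xi|_S=0$ lies in $\ker\dd\orho$. If $\Sigma$ is nondegenerate, then $\ker\dd\orho$ contains every $\xi\in\g$ that vanishes on $S$ and has zero $2$-jet at all points of $\Sigma$.
\item[\rm(d)] If $\Sigma$ is nondegenerate and discrete, then $\orho(g)$ depends only on $g|_S$ and on the $2$-jets of $g\in G$ at the points of $\Sigma$. In particular, if $\Sigma=\emptyset$, then $\orho|_G$ factors through the restriction $G\to\Gamma_c(S,\cK)$.
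\end{itemize}
\end{Theorem}

For semisimple fibers, (b) applies on the cover $\widehat M$. Note that $\Sigma$ is $P$-invariant whenever it is empty or $\cone$ is $\Ad(P)$-invariant. By Example~\ref{ex:kms}, we obtain the following consequence at positive temperature.

\begin{Corollary}[Localization of KMS representations]
Let $P=\R$ act without fixed points on $M$. For every KMS representation $\orho$, there is a closed, embedded, flow-invariant, $1$-dimensional submanifold $S\subseteq M$ such that $\orho|_G$ factors through $\Gamma_c(S,\cK)$.
\end{Corollary}

\begin{Example}
An irrational linear flow on a torus has no closed embedded orbit, so all its KMS representations are trivial on $G$. Similarly, let $M$ be Minkowski space of dimension at least $2$, with the flow of time translations. If a KMS representation is covariant under all translations, then its support is both translation invariant and at most $1$-dimensional. It is therefore trivial on $G$.
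\end{Example}

\begin{Remark}[Scope of the theorem]
As in \cite{JN21}, we assume that $\orho$ is smooth. We do not classify the representations that remain after localization. If $\Sigma$ is degenerate or not discrete, our statement at the group level is only that $\orho$ is trivial on the subgroup generated by the exponentials of the sections in (c). The full strength of stability enters only through Lemma~\ref{lem:cont}; we make no claim that generalized positive energy suffices for Theorem~\ref{thm:int}.
\end{Remark}

\subsection{Localization at the Lie algebra level}

We first assume that the fibers are simple. Let $U'\subseteq U$ be as in \S\ref{sec:pos}, and define $Q_p$ using a periodic element $X\in\fk$.

\begin{Lemma}\label{lem:module}
Let $p\in\cone$, $f_n\in C_c^\infty(U')$ and $h\in C^\infty(U)$. If $Q_p(f_n)\to0$ and $Q_p(hf_n)\to0$, then $(f_n\bv_p(h)Y)$ is negligible for every $Y\in\fk$.
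\end{Lemma}

\begin{proof}
For a sequence $u=(u_n)$ in $C_c^\infty(U')$, consider the subspace of all $Y\in\fk$ for which $(u_nY)$ is negligible. The group $G$ contains elements that are equal on $U'$ to any given constant $e^{Y'}$, $Y'\in\fk$. By Lemma~\ref{lem:negl}, this subspace is thus an ideal, so it is $\{0\}$ or $\fk$. Call $u$ \emph{null} in the second case.

We claim that $(hu_n)$ is null whenever $u$ is. After cutting off and rescaling, we may assume that $h\in C_c^\infty(U)$ and $|h|<1$. Since $X$ is periodic, there are nonzero $Y,Z\in\fk$ and $k\in\N$ with $[X,Y]=kZ$ and $[X,Z]=-kY$. For $\theta=\frac1k\arcsin h$, we have
\[
\Ad(\exp\theta X)(u_nY)-\Ad(\exp(-\theta X))(u_nY)=2hu_nZ .
\]
The left hand side is negligible, and the claim follows.

By Proposition~\ref{prop:pos}(a), the sequences $(\bv_p(f_n))$ and $(\bv_p(hf_n))$ are null. Hence so is $f_n\bv_p(h)=\bv_p(hf_n)-h\,\bv_p(f_n)$.
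\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)--(c)}]
Suppose that the fibers are simple, and let $S'=\supp(\lambda)\setminus\Sigma$. Every point of $M\setminus\Sigma$ lies in a flow box for some $p\in\cone$. By Proposition~\ref{prop:measure} and Theorem~\ref{thm:int}, either $\lambda$ vanishes on this flow box, or the fiber is compact and
\[
\lambda(\alpha)=\sum_{x\in F}\frac{c_x}{2\pi}\int_{I\times\{x\}}\alpha
\]
for a locally finite set $F\subseteq U_0$ and integers $c_x\geq1$. So $S'$ is a closed, embedded, $1$-dimensional submanifold of $M\setminus\Sigma$. The current $\lambda$ determines an orientation and a locally constant multiplicity on $S'$. On a component $S_j$ with multiplicity $c_j$, we have $|\bv_p|^2d\mu_p=\frac{c_j}{2\pi}|\bv_p|\,ds$, so \eqref{eq:finite} becomes \eqref{eq:sum}.

Next we show that
\begin{equation}\label{eq:away}
\xi\in\Gamma_c(M\setminus\Sigma,\fK)\ \text{ and }\ \xi|_{S'}=0
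\quad\Longrightarrow\quad\xi\in\ker\dd\orho .
\end{equation}
Using a partition of unity, we may assume that $\xi=fY$, where $U$ is a flow box for $p$, and $f\in C_c^\infty(U')$ vanishes on $S'$. As $S'\cap U$ consists of flow lines, $\partial_tf$ and $\partial_t(tf)$ vanish on $S'$ too. Thus $Q_p(f)=Q_p(tf)=0$. By Lemma~\ref{lem:module} with $h=t$, the constant sequence $(fY)$ is negligible, and \eqref{eq:away} follows from Lemma~\ref{lem:negl}.

In particular, $S\subseteq S'$. Conversely, if $\dd\rho$ is scalar on $\Gamma_c(U,\fK)$, then $\omega$ vanishes on commuting pairs in this algebra, and $\lambda|_U=0$ by \eqref{eq:comm}. Hence $S=S'$. Since $\supp(\orho)$ is $P$-invariant, (a) and (b) follow.

For (c), let $\xi\in\cJ\g$ with $\xi|_S=0$. By a partition of unity, we may assume that
\[
\xi=\sum_{i=1}^lf_i\,\bv_{p_i}(h_i)\,Y_i ,
\]
where $Y_i\in\fk$, the $f_i$ are supported in a compact set $A\subseteq U'$, and $f_i$ and $df_i$ vanish on $\Sigma$. The individual terms need not vanish on $S$.

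By mollifying indicator functions in the chart $U$, we obtain smooth functions $0\leq\chi_n\leq1$ with $|d\chi_n|=O(n)$ that are $1$ within distance $1/n$ of $\Sigma\cap A$, and $0$ beyond distance $3/n$. On $\supp\chi_n$, Taylor's Theorem gives $|f_i|=O(n^{-2})$ and $|df_i|=O(n^{-1})$. Hence $\chi_nf_i\to0$ and $h_i\chi_nf_i\to0$ in the $C^1$-norm.

By Proposition~\ref{prop:pos}(c) and Lemma~\ref{lem:module}, the sequence $(\chi_n\xi)$ is negligible. By \eqref{eq:away}, each $(1-\chi_n)\xi$ lies in $\ker\dd\orho$. Their sum is the constant sequence $(\xi)$, so $\xi\in\ker\dd\orho$ by Lemma~\ref{lem:negl}.

Now suppose that $\Sigma$ is nondegenerate, and let $x\in\Sigma$. The differentials at $x$ of the functions $\bv_p(h)$ span the annihilator of $T_x\Sigma$. We can therefore choose local defining functions for $\Sigma$ of the form $y_a=\bv_{p_a}(h_a)$. By Taylor's Theorem, a section with zero $2$-jet along $\Sigma$ is locally of the form $\sum y_ay_by_c\,\xi_{abc}$, and $y_ay_by_c\in\cJ$. Since $\cJ$ also contains $C_c^\infty(M\setminus\Sigma)$, a partition of unity shows that every such section in $\g$ lies in $\cJ\g$. This completes the proof for simple fibers.

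For semisimple fibers, apply the above to $\widehat\cK\to\widehat M$, obtaining $\widehat S\subseteq\widehat M$. The fixed point set of $\widehat M$ is the preimage of $\Sigma$, and $S$ is the image of $\widehat S$. In an evenly covered flow box, $S$ is thus a locally finite union of flow lines, which gives (a). The hypotheses on $\xi$ in (c) imply the corresponding hypotheses on $\widehat M$, which gives (c).
\end{proof}

\subsection{Localization at the group level}

We use the following fact, which is proved in \cite[\S7.4]{JN21} without reference to any energy condition. Let $S$ be a closed, embedded, $1$-dimensional submanifold of a manifold $M'$. If a smooth projective unitary representation of the simply connected cover of $\Gamma_c(M',\cK)_0$ has all sections that vanish on $S$ in its derived kernel, then it factors through $\Gamma_c(S,\cK)$. The reason is that the latter group is $1$-connected.

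\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(d)}]
For $\Sigma=\emptyset$, the assertion follows from (c) and the fact above. In general, let $g\in G$ be trivial on $S$, with trivial $2$-jets at $\Sigma$. We have to show that $\orho(g)=\one$.

Near a point $x\in\Sigma$, the section $\log g$ is defined, vanishes on $S$, and has zero $2$-jet at $x$. If $\chi$ is a cutoff function near $x$, then $\orho(\exp(\chi\log g))=\one$ by (c). Only finitely many points of $\Sigma$ lie in $\supp g$. After dividing by finitely many such exponentials, we may therefore assume that $g$ is trivial near $\Sigma$.

Represent $g$ by a smooth path $(g_s)_{s\in[0,1]}$ in $\Gamma_c(M,\cK)$, supported in a fixed compact set. For each of the finitely many $x\in\Sigma$ in this set, choose a small closed ball $B$ around $x$ with $g|_B=\one$, and trivialize $\cK|_B\simeq B\times K$. Then $s\mapsto g_s|_B$ is a loop in $C^\infty(B,K)$. As $K$ is $1$-connected, there is a smooth map $F\colon[0,1]^2\times B\to K$ with
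\[
F(1,s,\cdot)=g_s|_B,\qquad F(0,s,\cdot)=F(r,0,\cdot)=F(r,1,\cdot)=\one .
\]
Let $\chi\colon B\to[0,1]$ be smooth, supported in the interior, and equal to $1$ near $x$. The loop $h_s(y)=F(\chi(y),s,y)$ in $\Gamma_c(M,\cK)$ is contracted by $F(r\chi(y),s,y)$. Hence $g_sh_s^{-1}$ also represents $g$, and it is trivial near $x$.

Doing this for every $x$, we see that $g$ comes from the simply connected cover of $\Gamma_c(M\setminus\Sigma,\cK)_0$. The fact above, applied to $M'=M\setminus\Sigma$, now gives $\orho(g)=\one$.
\end{proof}

\section{Two examples with fixed points}\label{sec:examples}

We finish by showing that parts (b) and (c) of Theorem~\ref{thm:main} are sharp, even for positive energy representations. In both examples, $K$ is a $1$-connected compact simple Lie group, $\cK=M\times K$, and $P=\R$ acts by rotations of $M$ only.

\subsection{Circles that accumulate at a pole}

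\begin{Proposition}
Let $S_j\subseteq\bS^2$ be distinct circles of latitude with radii $r_j>0$, and let $c_j\in\N$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The pairs $(S_j,c_j)$ are the data of Theorem~\ref{thm:main}{\rm(b)} for a positive energy representation of $C^\infty(\bS^2,K)\rtimes\R$.
\item[\rm(ii)] They are the data of a stable representation.
\item[\rm(iii)] $\sum_jc_jr_j^2<\infty$.
\end{itemize}
\end{Proposition}

\begin{proof}
Clearly (i) implies (ii). Since $\int_{S_j}|\bv|\,ds=2\pi r_j^2$, condition \eqref{eq:sum} shows that (ii) implies (iii).

Assume (iii), and list each circle $c_j$ times, so that $\sum_nr_n^2<\infty$. Let $(\orho_1,\cH_1)$ be the level one vacuum representation of the loop group \cite{PS86,GW84}. It is smooth and of positive energy. Its vacuum vector $\Omega$ is smooth and fixed by the rotations, and the ray $[\Omega]$ is fixed by the constant loops. If the list is finite, a finite tensor product proves (i). Otherwise, we may treat the two hemispheres separately, and assume that all circles lie in the northern one, with $r_n<1$.

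For $|r|<1$ and $g\in C^\infty(\bS^2,K)$, define the loop
\[
g^{(r)}(t)=g\big(r\cos t,\,r\sin t,\,\sqrt{1-r^2}\big).
\]
It depends smoothly on $(r,g)$, and it is constant for $r=0$. Fix $g_0$. For $|r|\leq\varepsilon$ and $g$ near $g_0$, Hadamard's Lemma allows us to write
\[
\orho_1(g^{(r)})[\Omega]=[\Omega+r\,u(r,g)],
\]
where $u$ is smooth with values in $\Omega^\perp$. The map $w\mapsto(r_nw(r_n))_{n\geq n_0}$ is bounded from $C([-\varepsilon,\varepsilon],\Omega^\perp)$ to $\ell^2(\Omega^\perp)$, where $n_0$ is so large that $r_n\leq\varepsilon$ for $n\geq n_0$. Therefore $g\mapsto(r_nu(r_n,g))_{n\geq n_0}$ is smooth into $\ell^2(\Omega^\perp)$.

Let $\cH=\bigotimes_n(\cH_1,\Omega)$. The map $(w_n)\mapsto\bigotimes_n(\Omega+w_n)$ from $\ell^2(\Omega^\perp)$ to $\cH$ has squared norm $\prod_n(1+\|w_n\|^2)$. It is a locally bounded pointwise limit of polynomial maps, and hence holomorphic.

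Choose representatives $R_n$ of $\orho_1(g^{(r_n)})$ with $\langle R_n\rangle_\Omega\geq0$. By the above, $\sum_n(1-\langle R_n\rangle_\Omega)<\infty$, so $\bigotimes_nR_n$ is a unitary operator on $\cH$. It is determined up to a scalar by its action on the operators that involve only finitely many factors. We thus obtain a projective representation of $C^\infty(\bS^2,K)$, which is covariant for the sum of the nonnegative Hamiltonians of the factors.

If $\psi$ is a smooth vector in a finite tensor power of $\cH_1$, then the ray of $\psi\otimes\Omega\otimes\Omega\otimes\cdots$ is smooth by the two preceding paragraphs. Such rays are dense. A section supported away from the poles meets only finitely many circles, so the representation has the data $(S_j,c_j)$. This proves (i).
\end{proof}

\subsection{Second order jets are needed}

\begin{Example}
Let $M=\R^2$, so that $\Sigma=\{0\}$ is nondegenerate. The group of $2$-jets at $0$ is $K\ltimes N$, where $N$ is the $1$-connected nilpotent group of jets with value $\one$. Let $\mathfrak n$ be its Lie algebra, and write $\xi_1\in\fk^2$ for the linear part of $\xi\in\mathfrak n$. The generator $D$ of the rotations is an orthogonal complex structure on $\fk^2$. For $0\neq\theta\in\fk$, put
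\[
\omega_0(\xi,\eta)=\kappa(D\xi_1,\eta_1),\qquad
\ell(\xi)=\kappa(\theta,\Delta\xi(0)),
\]
where $\Delta$ is the Laplacian. The skew form $\omega_\theta(\xi,\eta)=\omega_0(\xi,\eta)+\ell([\xi,\eta])$ is rotation invariant, and depends only on $\xi_1$ and $\eta_1$. For small $\theta$, it satisfies $\omega_\theta(\xi,D\xi)>0$ whenever $\xi_1\neq0$.

Let $\pi$ be the Fock representation of the Heisenberg algebra of $(\fk^2,\omega_\theta)$, in which $D$ has a nonnegative Hamiltonian. Then $\xi\mapsto\pi(\xi_1)+i\ell(\xi)\one$ defines a projective positive energy representation of $N\rtimes\R$ with cocycle $\omega_0$. As $\omega_0$ is $K$-invariant, we can induce it to $(K\ltimes N)\rtimes\R$. Since $K$ commutes with the rotations, the induced representation has positive energy too.

Pull it back to $C_c^\infty(\R^2,K)\rtimes\R$. The resulting representation has $S=\emptyset$. For $0\neq Y\in\fk$, a section that equals $|x|^2Y$ near the origin has zero $1$-jet. Yet it acts by multiplication with the nonconstant function $k\mapsto4i\kappa(\Ad(k)\theta,Y)$ on $K$. So $2$-jets cannot be replaced by $1$-jets in Theorem~\ref{thm:main}.
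\end{Example}

\begin{thebibliography}{JNi24}

\bibitem[BR97]{BR97}
O.~Bratteli and D.~W.~Robinson,
\emph{Operator Algebras and Quantum Statistical Mechanics~2},
2nd ed., Springer, 1997.

\bibitem[GL01]{GL01}
D.~Guido and R.~Longo,
Natural energy bounds in quantum thermodynamics,
\emph{Comm.\ Math.\ Phys.} \textbf{218} (2001), 513--536.

\bibitem[GW84]{GW84}
R.~Goodman and N.~R.~Wallach,
Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle,
\emph{J.\ Reine Angew.\ Math.} \textbf{347} (1984), 69--133.

\bibitem[JN19]{JN19}
B.~Janssens and K.-H.~Neeb,
Projective unitary representations of infinite-dimensional Lie groups,
\emph{Kyoto J.\ Math.} \textbf{59} (2019), 293--341.

\bibitem[JN21]{JN21}
B.~Janssens and K.-H.~Neeb,
\emph{Positive energy representations of gauge groups~I: Localization},
arXiv:2108.03501; Memoirs of the European Mathematical Society, EMS Press, 2024. Numbers refer to the arXiv version.

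\bibitem[JNi24]{JNi24}
B.~Janssens and M.~Niestijl,
Generalized positive energy representations of the group of compactly supported diffeomorphisms,
arXiv:2404.06110.

\bibitem[JW13]{JW13}
B.~Janssens and C.~Wockel,
Universal central extensions of gauge algebras and groups,
\emph{J.\ Reine Angew.\ Math.} \textbf{682} (2013), 129--139.

\bibitem[Ni23]{Ni23}
M.~Niestijl,
Generalized positive energy representations of groups of jets,
\emph{Doc.\ Math.} \textbf{28} (2023), 709--763.

\bibitem[NZ13]{NZ13}
K.-H.~Neeb and C.~Zellner,
Oscillator algebras with semi-equicontinuous coadjoint orbits,
\emph{Differential Geom.\ Appl.} \textbf{31} (2013), 268--283.

\bibitem[PS86]{PS86}
A.~Pressley and G.~Segal,
\emph{Loop Groups}, Oxford University Press, 1986.

\bibitem[Wa98]{Wa98}
A.~Wassermann,
Operator algebras and conformal field theory~III,
\emph{Invent.\ Math.} \textbf{133} (1998), 467--538.

\end{thebibliography}

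\end{document}
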